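\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\sH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
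\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[The LG/CY correspondence for strongly coupled phases]
{The Landau--Ginzburg/Calabi--Yau Correspondence for Strongly Coupled Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a state space to every phase of a gauged linear sigma model with reductive gauge group and arbitrary potential, including the phases with infinite stabilisers. Under the Calabi--Yau condition, all phases have the same Euler characteristic in each degree and Hodge type, and two phases have isomorphic state spaces as soon as both spaces are finite dimensional. This extends the theorem of Chiodo and Nagel beyond orbifolds. For Calabi--Yau complete intersections in $\Gr(k,N)$ we compute the Landau--Ginzburg side. It is isomorphic to the cohomology of the complete intersection exactly when no $k$ distinct $N$-th roots of unity sum to zero, and we determine the defect in all other cases. We also give a version without the Calabi--Yau condition.
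\end{abstract}
\maketitle

\section{Introduction}
A gauged linear sigma model consists of a reductive group $G$, a representation $V$ and an invariant polynomial $W\colon V\to\C$. Each character $\theta$ of $G$ determines a semistable locus $U_\theta\subset V$ and a \emph{phase} $[U_\theta/G]$. The phase is \emph{weakly coupled} if its stabilisers are finite, and \emph{strongly coupled} otherwise. Up to an overall shift, the state space of a weakly coupled phase is the relative Chen--Ruan cohomology
\begin{equation}\label{eq:CR}
H^*_{\CR}\big([U_\theta/G],[(F\cap U_\theta)/G]\big),
\end{equation}
where $F$ is a general fibre of $W$; see \cite{CN,FJR}. Chiodo and Nagel \cite{CN}, extending \cite{CR}, consider the model of a Calabi--Yau complete intersection in a weighted projective space, modulo diagonal symmetries. There $G$ is abelian of dimension one. They prove that its two phases have isomorphic bigraded state spaces.

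For non-abelian $G$ one of the two sides is often missing. The Landau--Ginzburg phase of a complete intersection in $\Gr(k,N)$ has stabilisers containing $\SL_k$, and no perturbation of $\theta$ removes them. So \eqref{eq:CR} is undefined for every $k\ge2$. R\o dland's Pfaffian phase \cite{Ro,HT} is of this kind.

\medskip
\noindent\emph{The state space of an arbitrary phase.}
When stabilisers are infinite, the twisted sectors come in continuous families. We assemble them into a cellular chain complex on the space of conjugacy classes of a maximal compact subgroup of $G$. Its coefficients are the age-shifted relative cohomology groups of the fixed loci in $U_\theta$. Its differential is built from Gysin maps and depends on a K\"ahler parameter $\zeta$. The state space is its homology
$$\cH(\theta,\zeta)=\bigoplus\nolimits_{i\ge0}\cH_i(\theta,\zeta).$$
For a weakly coupled phase it is concentrated in $i=0$ and equals \eqref{eq:CR}. In general it is a finitely generated module over a ring of invariant polynomials, and its support plays the role of the Coulomb branch of the physics literature. We call $(\theta,\zeta)$ \emph{regular} if $\cH(\theta,\zeta)$ is finite dimensional. Proposition~\ref{prop:coulomb} gives a sufficient condition in terms of the weights of $V$.

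\medskip
\noindent\emph{The correspondence.}
Under the Calabi--Yau condition each $\cH_i$ is graded by a cohomological degree $m$ and a Hodge type $(p,q)$, with finite-dimensional graded pieces.

\bigskip
\noindent\textbf{Theorem (cohomological LG/CY correspondence for all phases).}
\emph{Let $G$ be a complex reductive group, possibly disconnected, whose identity component acts trivially on $\det V$. Let $W$ be any invariant polynomial.}
\begin{enumerate}
\item \emph{The numbers $\sum_i(-1)^i\dim\cH_i^{m,p,q}(\theta,\zeta)$ do not depend on $(\theta,\zeta)$.}
\item \emph{If $(\theta,\zeta)$ and $(\theta',\zeta')$ are regular, then both state spaces are concentrated in $i=0$, and there is an isomorphism $\cH(\theta,\zeta)\cong\cH(\theta',\zeta')$ preserving degree and Hodge type.}
\end{enumerate}

\smallskip
Theorem~\ref{thm:main} is the full statement. The characters may lie on walls, and nothing is assumed about the critical locus of $W$. Theorem~\ref{thm:nonCY} compares the two extreme phases without the Calabi--Yau condition.

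\begin{rmk}
The main content of the theorem lies in the strongly coupled phases. For orbifolds, invariance of Hodge numbers under crepant birational maps is the subject of motivic integration: see Yasuda \cite{Ya} and, for Landau--Ginzburg models, Qin \cite{Qin}. For smooth Artin stacks without potential, Huang, Satriano and Usatine \cite{HSU} define a cohomology theory which extends orbifold cohomology and computes the stringy Hodge--Deligne invariant. In Floer theory, Pomerleano and Teleman \cite{PT} describe the states of a gauged theory as the equivariant homology of the compact group with Floer coefficients. They compare it with a locally free reduction of a compact monotone manifold. Our complex has the same general shape.
\end{rmk}

\noindent\emph{Complete intersections in Grassmannians.}
One would like the isomorphism to hold for all phases. This is false, and for Grassmannians we can say exactly how it fails. Let $\nu(k,N)$ be the number of sets of $k$ distinct $N$-th roots of unity with sum zero.

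\bigskip
\noindent\textbf{Theorem (LG/CY correspondence in Grassmannians).}
\emph{Let $X_W\subset\Gr(k,N)$ be a smooth Calabi--Yau complete intersection of codimension $r$, and let $\cH^{\LG}$ be the state space of its Landau--Ginzburg phase. Then $\cH^{\LG}_i=0$ for $i\ge2$, and}
$$\cH_0^{\LG}\cong H^*(X_W)(-r)\oplus\cH_1^{\LG}.$$
\emph{The space $\cH_1^{\LG}$ is an explicit sum of copies of the kernel of quantum multiplication by the Pl\"ucker class. It vanishes if and only if $\nu(k,N)=0$.}

\smallskip
Hori and Tong \cite{HT} proposed, on physical grounds, that $\nu(k,N)=0$ is the condition for the $\mathrm{SU}(k)$ theory with $N$ flavours to be non-singular. By Sivek \cite{Si}, $\nu(k,N)>0$ if and only if both $k$ and $N-k$ are sums of prime divisors of $N$, with repetitions allowed. So there is no defect when $k=1$, when $N$ is prime, or when $k=2$ and $N$ is odd. Theorem~\ref{thm:model} gives an algebraic model of $\cH^{\LG}$, and Corollary~\ref{cor:grass} also treats Fano and general type complete intersections.

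\medskip
\noindent\emph{Origin of the methods.}
The sum of the equivariant cohomologies of all fixed loci is the inertial cohomology of \cite{GHK}. Our differential is cohomological Hall induction \cite{KS,BDIKP}. The reduction to a torus follows Ellingsrud and Str\o mme \cite{ES}. For a torus and $W=0$, the complex comes from a cellular resolution of the type studied in \cite{BS,HHL}, and the degeneration in \S5 parallels that of the semigroup rings in \cite{BM}. The main step is an observation on depth: a cell of dimension $i$ carries a module of depth at least $i$. The acyclicity lemma of Peskine and Szpiro then replaces the purity arguments that a general potential does not allow.

\medskip
\noindent\emph{Structure of the paper.}
The state space is defined in \S2. Weakly coupled phases are treated in \S3 and strongly coupled ones in \S4. The correspondence is proved in \S5.

\section{Setup}
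Let $G$ be a complex reductive group with identity component $G^0$ and Lie algebra $\mathfrak g$. Let $V$ be a finite-dimensional representation and $W\in\C[V]^G$. We write characters additively and set $\kappa=\det V$. The model is \emph{Calabi--Yau} if $\kappa$ vanishes on $G^0$. This is assumed only where stated.

For a character $\theta$, let $U_\theta$ be the set of $v\in V$ such that $\theta(\la)\ge0$ for every cocharacter $\la$ for which $\lim_{t\to0}\la(t)v$ exists. Equivalently, some semi-invariant whose weight is a positive multiple of $\theta$ is nonzero at $v$. In particular $U_0=V$.

Fix a regular value $t_0$ of $W$ and let $F=W^{-1}(t_0)$; it is empty if $W=0$. For a subvariety $Y\subset V$ stable under a subgroup $L$, put
$$\sH_L(Y)=H^*_L(Y,Y\cap F;\C).$$
If $L$ is reductive, a critical point of $W|_{V^L}$ is a critical point of $W$. So $F$ is transverse to $V^L$. It is also transverse to the attracting sets of such fixed loci under cocharacters, on which $W$ is a pull-back. Hence Gysin maps are defined on $\sH$ for all the smooth varieties used below. They satisfy the usual base change, projection and excess intersection formulae.

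Deligne's splitting of the mixed Hodge structure grades $\sH_L(Y)$ by \emph{tridegrees} $(m,p,q)$. ``Degree $a$'' is short for tridegree $(2a,a,a)$. For $a\in\Q$, the twist $(-a)$ raises degrees by $a$.

\medskip
\noindent\emph{Sectors.}
Let $G_{\rm c}\subset G$ be a maximal compact subgroup. For each conjugacy class of $G/G^0$, choose an element $n\in G_{\rm c}$ of finite order above it. Choose a maximal torus $S_{\rm c}$ of the centraliser of $n$ in $G_{\rm c}$, with complexification $S$. The constructions below are made for each $n$ separately, and $n$ is omitted from the notation.

We use the following facts on Cartan subgroups \cite[IV.4]{BtD}. Each element of $nG_{\rm c}^0$ is conjugate into $nS_{\rm c}$. The torus $S$ is maximal in the centraliser of every element of $nS_{\rm c}$. The group $\overline\Pi=\{u\in G_{\rm c}\mid u\,nS_{\rm c}\,u^{-1}=nS_{\rm c}\}/S_{\rm c}$ is finite, and its orbits on $nS_{\rm c}$ are the intersections with conjugacy classes. It follows that other choices of $nS_{\rm c}$ are conjugate to the given one. Set
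$$\Lambda=\Hom(\C^\times,S),\quad E=\Lambda\otimes\R,\quad \mathfrak s=\Lambda\otimes\C,\quad R=H^*(BS)=\C[\mathfrak s],\quad B=R^{\overline\Pi}.$$

The map $x\mapsto g_x=n\exp(2\pi ix)$ is the universal covering $E\to nS_{\rm c}$. Let $\Pi$ be the group of pairs formed by an element of $\overline\Pi$ and a lift of its action to $E$. It is an extension of $\overline\Pi$ by $\Lambda$, and acts on $E$ by rational affine maps. Let $Z_x$ be the centraliser of $g_x$ in $G$. The stabiliser of $x$ is the finite group $\Pi_x=N_{Z_x}(S)/S$.

Choose a basis of $V$ with $g_xe_j=\exp(2\pi i\ell_j(x))e_j$. Here $\ell_j$ is a rational affine function whose linear part is a weight $w_j$ of $S$. The \emph{weight hyperplanes} are the components of the sets $\{\ell_j\in\Z\}$ with $w_j\ne0$. The \emph{root hyperplanes} are defined in the same way from $\mathfrak g$. Those through $x$ correspond to the pairs of opposite roots of $Z_x^0$.

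We need two characters of $\Pi$. For $\pi\in\Pi$, let $\eps(\pi)=\pm1$ be the parity of the number of root hyperplanes separating a general $x$ from $\pi x$. This parity is additive along paths, so $\eps$ is independent of $x$ and multiplicative. Next, a character $\chi$ of $G$ gives a linear function on $E$, and $\langle\chi,\pi\rangle=\chi(\pi x)-\chi(x)$ is a homomorphism $\Pi\to\Z$. So a point $\zeta=\sum\chi_i\otimes z_i$ of the \emph{K\"ahler torus}
$$\cK=\Hom(G,\C^\times)\otimes\C^\times$$
gives a character $\zeta(\pi)=\prod z_i^{\langle\chi_i,\pi\rangle}$. It is trivial on finite subgroups. We write $z^\chi$ for $\chi\otimes z$.

\medskip
\noindent\emph{Induction maps.}
Cut $E$ into bounded, relatively open cells by a locally finite $\Pi$-invariant arrangement of rational hyperplanes containing all weight and root hyperplanes. Write $U=U_\theta$. The fixed loci $V^x,U^x$ of $g_x$ depend only on the cell $c$ containing $x$, and we also write $V^c,U^c$. Let $\delta$ be the age of $g_x$ on $\mathfrak g$ for general $x$. Put
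\begin{equation}\label{eq:shift}
a(c)=\sum\nolimits_j\big(\ell_j(0)-\lfloor\ell_j(x)\rfloor\big)-\delta=\age_V(g_x)-\kappa(x)-\delta,
\qquad \cA_c=\sH_S(U^c)(-a(c)).
\end{equation}

Let $b$ be a face of $c$. Then $V^b=V^c\oplus V^+_{bc}\oplus V^-_{bc}$, where $V^\pm_{bc}$ is spanned by the $e_j\in V^b$ for which $\ell_j$ is larger, respectively smaller, on $c$ than on $b$. This is the decomposition by signs of weights for any $\la\in\Lambda$ pointing from a point of $b$ to a point of $c$. If $\theta(\la)\ne0$, then $U^c$ is empty. If $\theta(\la)=0$, semi-invariants are $\la$-invariant, and $U^c\oplus V^+_{bc}=U\cap(V^c\oplus V^+_{bc})$. In both cases $U^c\oplus V_{bc}^+$ is closed in $U^b$. Pull-back followed by the Gysin map defines
$$h_{bc}\colon\sH_S(U^c)\xrightarrow{\ \sim\ }\sH_S(U^c\oplus V^+_{bc})\longrightarrow\sH_S(U^b).$$
Since $\dim V^-_{bc}=a(c)-a(b)$, this is a map $\cA_c\to\cA_b$ preserving tridegrees. If $b'$ is a face of $b$, then $V^+_{b'c}=V^+_{b'b}\oplus V^+_{bc}$, and base change gives $h_{b'c}=h_{b'b}h_{bc}$.

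We obtain a cellular chain complex of $R$-modules
$$C_i(E;\cA)=\bigoplus_{\dim c=i}\cA_c\otimes\operatorname{or}(c),\qquad\partial=\sum\pm h_{bc}.$$
The graded dual of $\cA$ is a constructible sheaf on $E$. On a compact subcomplex, $H_*(-;\cA)$ is dual to the cohomology of this sheaf. In particular, subdividing the cells does not change the homology.

The group $\Pi$ acts on the complex, with $\la\in\Lambda$ acting through the equality $U^c=U^{c+\la}$. Each term is a sum of modules induced from finite subgroups, so it is a projective $\C[\Pi]$-module. The next definition is therefore independent of the arrangement.

\begin{defn}
The \emph{state space} of the phase $\theta$ at $\zeta\in\cK$ is $\cH(\theta,\zeta)=\bigoplus_i\cH_i(\theta,\zeta)$, where
$$\cH_i(\theta,\zeta)=\bigoplus\nolimits_nH_i\big((C_*(E;\cA)\otimes\eps\zeta)_\Pi\big)$$
and the subscript $\Pi$ denotes coinvariants. The pair $(\theta,\zeta)$ is \emph{regular} if $\cH(\theta,\zeta)$ is finite dimensional.
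\end{defn}

There are finitely many orbits of cells, so each summand is a finitely generated $B$-module. By \eqref{eq:shift}, an element $\pi\in\Pi$ lowers degrees by $\langle\kappa,\pi\rangle$. Thus $\cH_i$ is always graded by $p-q$. In the Calabi--Yau case it is graded by tridegrees, with finite-dimensional pieces.

\section{Weakly coupled side}
We first identify the coefficients with the cohomology of the sectors $[U^x/Z_x]$. Let $\Delta_x\in R$ be the product of a system of positive roots of $Z_x^0$. Put $\age(g)=\age_V(g)-\age_{\mathfrak g}(g)$.

\begin{lemma}\label{lem:sector}
Multiplication by $\Delta_x$ identifies $\sH_{Z_x}(U^x)$ with the subspace of $\sH_S(U^x)$ on which $\Pi_x$ acts by $\eps$. For $x\in c$ we have $\deg\Delta_x+a(c)=\age(g_x)-\kappa(x)$.
\end{lemma}
\begin{proof}
Let $\Pi^0_x$ be the Weyl group of $Z_x^0$. By Leray--Hirsch, $\sH_S(U^x)=R\otimes_{R^{\Pi_x^0}}\sH_{Z_x^0}(U^x)$. Its anti-invariant part under $\Pi^0_x$ is $\Delta_x\sH_{Z^0_x}(U^x)$. Computing $\eps$ at a general point near $x$ shows that $\Pi_x$ acts on $\Delta_x$ by $\eps$. Since $\Pi_x/\Pi_x^0=Z_x/Z_x^0$, the first claim follows.

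The characters of $\langle n\rangle S$ on $\mathfrak g$ which are nontrivial on $S$ come in opposite pairs. Each pair contributes $1$ to exactly one of $\age_{\mathfrak g}(g_x)$ and $\deg\Delta_x$. So $\age_{\mathfrak g}(g_x)+\deg\Delta_x$ is constant, and equal to $\delta$.
\end{proof}

\begin{prop}\label{prop:weak}
If $\theta$ is weakly coupled, then $(\theta,\zeta)$ is regular for all $\zeta$, and $\cH(\theta,\zeta)=\cH_0(\theta,\zeta)$ is the relative Chen--Ruan cohomology \eqref{eq:CR}. In the Calabi--Yau case the identification preserves tridegrees.
\end{prop}
\begin{proof}
The subtorus of $S$ parallel to a cell $c$ fixes $V^c$. So $U^c$ is empty unless $c$ is a vertex. By Lemma~\ref{lem:sector}, the state space is the sum of the groups $\sH_{Z(g)}(U^g)$ over the conjugacy classes of elements with a fixed point in $U$. In the Calabi--Yau case each is twisted by $(-\age(g))$.
\end{proof}

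\begin{exa}\label{exa:grass}
Let $0<k<N$ and $r\ge1$. Let $W_1,\dots,W_r$ be forms of degrees $d_i\ge1$ in the Pl\"ucker coordinates, and put $d=\sum d_i$. The \emph{Grassmannian model} is
$$G=\GL_k,\qquad V=\Hom(\C^N,\C^k)\oplus\bigoplus\nolimits_i{\det}^{-d_i},\qquad W(\phi,p)=\sum\nolimits_ip_iW_i(\phi).$$
Here $\kappa=(N-d)\det$ and $t_0\neq0$. We have $U_{\det}=\{\operatorname{rk}\phi=k\}$ and $U_{-\det}=\{p\ne0\}$.

The phase $\det$ is the total space $\cE$ of $\bigoplus\mathcal O(-d_i)$ on $\Gr(k,N)$. Let $X_W$ be the common zero locus of the $W_i$. As in \cite[\S3]{CN}, the variety $F/G$ is an affine space bundle over the complement of $X_W$. If $X_W$ is smooth of codimension $r$, the Thom isomorphism gives
\begin{equation}\label{eq:thom}
\cH(\det,\zeta)=H^*(\cE,F/G)\cong H^*(X_W)(-r).
\end{equation}
The phase $-\det$ is the Landau--Ginzburg phase. We write $\cH^{\LG}=\cH(-\det,\zeta)$.
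\end{exa}

\section{Strongly coupled side}
In this section $\theta$ is arbitrary. We use the acyclicity lemma \cite[Ch.~I, Lemme 1.8]{PS} in the following form.

\begin{lemma}[Peskine--Szpiro]\label{lem:PS}
Let $0\to C_s\to\dots\to C_0\to0$ be a complex of finitely generated modules over a commutative $\C$-algebra of finite type. Suppose that $C_i$ has depth at least $i$ at every maximal ideal, and that $H_i(C)$ is finite dimensional for $i>0$. Then $H_i(C)=0$ for $i>0$.
\end{lemma}

Let $c$ be a cell, let $S'$ be the subtorus parallel to it, and choose a splitting $S=S'\times S''$. Since $S'$ fixes $V^c$, we have $\sH_S(Y)=H^*(BS')\otimes\sH_{S''}(Y)$ for every $S$-stable open $Y\subset V^c$. Hence
\begin{equation}\label{eq:depth}
\operatorname{depth}\sH_S(Y)\ge\dim c
\end{equation}
at every maximal ideal of $R$. The same then holds over $B$.

\begin{prop}\label{prop:vanish}
If $(\theta,\zeta)$ is regular, then $\cH_i(\theta,\zeta)=0$ for $i>0$.
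\end{prop}
\begin{proof}
The $B$-module $(C_i\otimes\eps\zeta)_\Pi$ is a direct summand of $(C_i\otimes\eps\zeta)_\Lambda$. The latter is a finite sum of modules $\cA_c$ with $\dim c=i$. Apply \eqref{eq:depth} and Lemma~\ref{lem:PS}.
\end{proof}

\noindent\emph{Reduction to the torus.}
Let $\wt U=\wt U_\theta\supset U_\theta$ be the $\theta$-semistable locus for $S$. Define $\wt\cA$ as $\cA$, with $\wt U$ in place of $U$. For a rational point $x$ and $\la\in\Lambda$, let $h_\la$ be the Gysin map into $\sH_S(V^x)$ from the subspace of $V^x$ on which $\la$ has weights $\ge0$. Put $I_x=\sum_{\theta(\la)<0}\im h_\la$.

\begin{lemma}\label{lem:kirwan}
Restriction induces an isomorphism $\sH_S(V^x)/I_x\cong\sH_S(\wt U^x)$ and an isomorphism of complexes $(C_*(E;\wt\cA)\otimes\eps\zeta)_\Pi\cong(C_*(E;\cA)\otimes\eps\zeta)_\Pi$.
\end{lemma}
\begin{proof}
Put $Y=V^x$. Let $Z$ be either $S$ or $Z_x^0$, let $\Delta$ be the product of its positive roots, and let $Y^{ss}$ be its $\theta$-semistable locus. The submodule $I_x$ restricts to zero on $Y^{ss}$. We claim that $\sH_S(Y)/I_x\to\sH_S(Y^{ss})$ is bijective on the anti-invariants of the Weyl group of $Z$.

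Recall the Hesselink stratification (\cite[\S\S12--13]{Ki}, \cite[\S2]{Ho}). The complement of $Y^{ss}$ is a finite disjoint union of smooth strata $\Sigma_\beta$, indexed by elements $\beta\in\Lambda$ with $\theta(\beta)<0$. Let $P_\beta\supset L_\beta$ be the parabolic and Levi subgroups of $Z$ defined by $\beta$. The strata can be ordered so that $\bigcup_{\beta'\ge\beta}\Sigma_{\beta'}$ is closed and contains the image of the proper map
$$f_\beta\colon Z\times^{P_\beta}Y^{\beta\ge0}\to Y.$$
This map is an isomorphism over $\Sigma_\beta$. The preimage of $\Sigma_\beta$ is $Z\times^{P_\beta}(Y_\beta\oplus Y^{\beta>0})$, where $Y_\beta\subset Y^\beta$ is the semistable locus for a character of $L_\beta$.

Thus $\sH_Z(\Sigma_\beta)=\sH_{L_\beta}(Y_\beta)\subset\sH_S(Y_\beta)$. We apply the argument of Atiyah and Bott \cite[\S13]{AB}. Since $\beta$ fixes $Y_\beta$, the last group is a polynomial module in the equivariant parameter of $\beta$. Since $\beta$ has nonzero weights on the normal bundle of $\Sigma_\beta$, the Euler class has a nonzero constant as leading coefficient. So it acts injectively, and the Gysin sequences of the stratification are short exact. Hence $\sH_Z(Y)\to\sH_Z(Y^{ss})$ is surjective.

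The same argument shows that $\sH_{L_\beta}(Y^\beta)\to\sH_{L_\beta}(Y_\beta)$ is surjective. So each class on $\Sigma_\beta$ extends to the source of $f_\beta$. Subtracting push-forwards of such extensions, one stratum at a time, shows that the kernel of $\sH_Z(Y)\to\sH_Z(Y^{ss})$ is $\sum_\beta\im f_{\beta*}$.

Push-forward along a flag bundle is surjective, so $\im f_{\beta*}$ does not change if $P_\beta$ is replaced by a Borel subgroup of it containing $S$. The push-forward $\sH_S(Y)\to\sH_Z(Y)$ along the full flag bundle is antisymmetrisation divided by $\pm\Delta$. So $\Delta\cdot\im f_{\beta*}$ is the antisymmetrisation of $\im h_\beta$, which lies in $I_x$. This proves the claim. The case $Z=S$ is the first assertion.

For $Z=Z_x^0$ we have $Y^{ss}=U^x$. Indeed, let $v\in V^x$ be unstable for $G$. By Kempf \cite{Ke}, its optimal primitive destabilising cocharacters, for a $G$-invariant norm, form a torsor under a unipotent group. The element $g_x$ has finite order and acts on this torsor, so it fixes one of them. Thus $v$ is unstable for $Z_x^0$. The other inclusion is clear.

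The two cases of the claim now show that $\sH_S(\wt U^x)\to\sH_S(U^x)$ is bijective on the anti-invariants of $\Pi_x^0$. This group is generated by reflections in the root hyperplanes through $x$. So it fixes the cell of $x$ pointwise, and $\eps\zeta$ restricts to its sign character. The second assertion follows, one cell at a time.
\end{proof}

The system $\wt\cA=\wt\cA(V)$ depends only on $S$, the $\ell_j$, $\theta|_S$ and $(W,t_0)$. For $\si\in\mathfrak s$, let $V^\si$ be the span of the $e_j$ with $w_j(\si)=0$. A subscript $\si$ denotes localisation at $\si$.

\begin{lemma}\label{lem:loc}
There is an isomorphism of coefficient systems $\Phi\colon\wt\cA(V)_\si\to\wt\cA(V^\si)_\si$. On a cell $c\ni x$ it is restriction to $V^\si$, multiplied by
$$\rho_c=\prod\nolimits_{w_j(\si)\ne0}w_j^{-\lfloor\ell_j(x)\rfloor}.$$
\end{lemma}
\begin{proof}
Restriction is bijective at $\si$ by the localisation theorem, and $\rho_c$ is a unit at $\si$. By the excess intersection formula, restriction commutes with $h_{bc}$ up to the Euler class of $V^-_{bc}/(V^-_{bc})^\si$. This class is $\rho_c/\rho_b$.
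\end{proof}

\begin{lemma}\label{lem:convex}
Let $P'\subset P\subset E$ be compact convex rational polytopes, with $P'$ possibly empty. Then $H_i(P,P';\wt\cA)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Subdivide so that $P$ and $P'$ are subcomplexes. We argue by induction on $\dim V$, for all tori at once.

Let $A$ be the identity component of the kernel of $S$ on $V$. If $\theta|_A\ne0$, then $\wt U$ is empty. Otherwise $\wt\cA$ is the tensor product of $H^*(BA)$ with the pull-back of the corresponding system for $S/A$, under a linear projection of $E$. The fibres of this projection on $P$ and on $P'$ are convex. By the Vietoris--Begle theorem we may replace $S$ by $S/A$, and $P,P'$ by their images.

So assume $A=1$. For $\si\ne0$ we then have $V^\si\ne V$. By Lemma~\ref{lem:loc} and induction, $H_i(P,P';\wt\cA)_\si=0$ for $i>0$. These finitely generated modules are thus supported at the origin, and are finite dimensional. They vanish by \eqref{eq:depth} and Lemma~\ref{lem:PS}.
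\end{proof}

Put $M_\theta=H_0(E;\wt\cA)$. Exhausting $E$ by polytopes shows that $C_*(E;\wt\cA)$ is a projective resolution of $M_\theta$ over $\C[\Pi]$. With Lemma~\ref{lem:kirwan}, this expresses the state space as group homology:
\begin{equation}\label{eq:group}
\cH_i(\theta,\zeta)=\bigoplus\nolimits_nH_i(\Pi;M_\theta\otimes\eps\zeta).
\end{equation}

\medskip
\noindent\emph{The Coulomb branch.}
For $\la\in\Lambda$ put $e^\pm_\la=\prod_{\pm w_j(\la)>0}w_j^{|w_j(\la)|}$. The equations below have the form of Batyrev's relations \cite{Ba}.

\begin{prop}\label{prop:coulomb}
Suppose that $\si\in\mathfrak s$ lies over the support of the summand of $\cH(\theta,\zeta)$ indexed by $n$. Then $U_\theta\cap V^\si\ne\varnothing$, and
\begin{equation}\label{eq:vacua}
e^+_\la(\si)=\eps(\la)\zeta(\la)\,e^-_\la(\si)\qquad\text{for all $\la\in\Lambda$ with }\theta(\la)=0.
\end{equation}
In particular, $(\theta,\zeta)$ is regular if, for each $n$, these conditions force $\si=0$.
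\end{prop}
\begin{proof}
The first condition follows from the localisation theorem. Let $t_\la$ be the action of $\la$ on $M_\theta$. We show that $e^+_\la t_\la=e^-_\la$ when $\theta(\la)=0$. This gives \eqref{eq:vacua}, because $\la$ acts trivially on $H_*(\Lambda;M_\theta\otimes\eps\zeta)$, and $H_*(\Pi;M_\theta\otimes\eps\zeta)$ is a direct summand of this module.

Take a vertex $x$ and $\alpha\in\sH_S(\wt U^x)$. After subdivision, the segment $[x,x+\la]$ is a chain of edges with vertices $x_0=x,\dots,x_s=x+\la$. On each edge the fixed locus is $\wt U^x\cap V^\la$. Let $\alpha'$ be the restriction of $\alpha$ to this locus, and let $\alpha_i\in M_\theta$ be the class of $\alpha'$ placed at a point of the edge $(x_{i-1},x_i)$. Let $e_i^\pm$ be the Euler classes of the positive and negative parts of $V^{x_i}$ for $\la$. The projection formula gives
$$e_0^-\alpha=\alpha_1,\qquad e_i^-\alpha_i=e_i^+\alpha_{i+1}\quad(0<i<s),\qquad\alpha_s=e_s^+t_\la\alpha.$$
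In the middle equation, both sides are the Gysin image of $\alpha'$ in $\sH_S(\wt U^{x_i})$. Hence $e_0^-\cdots e_{s-1}^-\alpha=e_1^+\cdots e_s^+t_\la\alpha$. If $w_j(\la)\ne0$, then $\ell_j$ takes $|w_j(\la)|$ integer values on either half-open segment. So the two products are $e^-_\la$ and $e^+_\la$.
\end{proof}

\noindent\emph{An algebraic model for Grassmannians.}
In Example~\ref{exa:grass} we have $n=1$, $E=\R^k$, $\Pi=\Z^k\rtimes\mathfrak S_k$ and $R=\C[\si_1,\dots,\si_k]$. Put $\tau=\sum\si_a$. Let $Q$ be the anti-invariant part of $R/(\si_a^N-\si_b^N)_{a,b}$, with degrees lowered by $\binom k2$. Writing $y$ for the common value of the $\si_a^N$, we have
$$Q=\textstyle\bigwedge^k_{\C[y]}\C[y^{1/N}].$$
So $Q$ is free of rank $\binom Nk$ over $\C[y]$. It is the small quantum cohomology of $\Gr(k,N)$ with quantum parameter $\pm y$, and $\tau$ is the Pl\"ucker class \cite{BCK}. The proofs do not use this interpretation. Set
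$$K=\ker(\tau\colon Q\to Q),\qquad r_u=\#\{i\mid d_iu\in\Z\},\qquad b_u=\sum\nolimits_i\lceil d_iu\rceil.$$
Let $J$ be the finite set of $u\in[0,1)$ with $r_u>0$.

\begin{thm}\label{thm:model}
In the Grassmannian model, with arbitrary $W_i$ and $d_i$, we have $\cH^{\LG}_i=0$ for $i\ge2$, and
$$\cH_1^{\LG}=\bigoplus_{u\in J}K(-b_u-r_u),\qquad
\cH_0^{\LG}=\cH_{\rm un}\oplus\bigoplus_{u\in J\setminus\{0\}}(Q/\tau^{r_u}Q)(-b_u).$$
The untwisted sector $\cH_{\rm un}$ lies in a long exact sequence
$$\cdots\to H^{*-1}(F/G)\to\cH_{\rm un}\to Q/\tau^rQ\to H^*(F/G)\to\cdots.$$
The module $K$ is free of rank $\nu(k,N)$ over $\C[y]$. The Landau--Ginzburg phase is regular if and only if $\nu(k,N)=0$.
\end{thm}
\begin{proof}
At $y=1$ the operator $\tau$ is diagonalisable, and its eigenvalues are the sums of $k$ distinct $N$-th roots of unity. Since $Q$ is graded and free, $K$ is free of rank $\nu(k,N)$, and $\ker\tau^j=K$ for all $j\ge1$. If $K=0$, then each $Q/\tau^jQ$ is finite dimensional. So the last assertion follows from the formulae, which we now prove.

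\emph{The case $W=0$.} The system $\cA$ is supported on the hyperplanes $E_u=\{\sum x_a=u\}$ with $r_u>0$. Modulo $\Pi$ we may take $u\in J$. The stabiliser of $E_u$ is $\Lambda_0\rtimes\mathfrak S_k$, where $\Lambda_0$ is the root lattice. On this group $\eps\zeta$ is the sign of the permutation.

Consider the system of submodules
$$\cB_c=R\cdot\prod\nolimits_a\si_a^{-N\lfloor x_a\rfloor}\subset R[\si_1^{-1},\dots,\si_k^{-1}]\qquad(x\in c),$$
with the inclusions as maps. For $c\subset E_u$, the locus $U^c$ is the product of a vector space and $\C^{r_u}\setminus\{0\}$. So $\sH_S(U^c)=R/\tau^{r_u}R$, and $h_{bc}$ is multiplication by the Euler class of $V^-_{bc}$. Hence $\cA=\cB/\tau^{r_u}\cB$ on $E_u$, with degrees raised by $b_u-\binom k2$.

The system $\cB$ is a direct sum over Laurent monomials. The monomial $\prod\si_a^{m_a}$ occurs on the set $\{x_a\ge-\lfloor m_a/N\rfloor\text{ for all }a\}$. This set meets $E_u$ in a simplex if $\sum\lfloor m_a/N\rfloor\ge0$, and misses it otherwise. So $H_*(E_u;\cB)$ is concentrated in degree zero, with the monomials satisfying this inequality as a basis. The lattice $\Lambda_0$ permutes this basis freely, and the module of coinvariants is $R/(\si_a^N-\si_b^N)_{a,b}$. After taking anti-invariants, the contribution of $E_u$ is the homology of $\tau^{r_u}\colon Q(-b_u-r_u)\to Q(-b_u)$.

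\emph{General $W$.} Let $U'\subset U$ be the locus where $\phi$ has rank $k$. It contains $F$, and $G$ acts freely on it. Forgetting $F$ maps the complex of coinvariants for $W$ to the one for the zero potential. This map is the identity on all terms except that of the vertex $0$, where it is $H^*_G(U,F)\to H^*_G(U)$. It suffices to show that the two complexes have the same $1$-cycles. Then their higher homology agrees and their $0$-boundaries correspond bijectively, so the sequence of the pair $(U,F)$ gives the stated exact sequence.

Take a $1$-cycle for the zero potential. Its boundary for $W$ is concentrated at the vertex $0$. The attracting sets of the edges at $0$ miss $U'$. So this boundary is the image of a class of even degree in $H^*_G(U,U')$ which vanishes in $H^*_G(U)$. It is therefore the coboundary of $\eta|_{F/G}$, for some $\eta\in H^{\rm odd}(U'/G)$.

Put $D=k(N-k)$. The variety $U'/G$ is the complement of the zero section in $\cE$. By the Gysin sequence and hard Lefschetz on $\Gr(k,N)$, it has no odd cohomology in degrees $\le D+r-1$. The variety $F/G$ is empty or affine of dimension $D+r-1$, so it has no cohomology in higher degrees. Hence $\eta|_{F/G}=0$.
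\end{proof}

\section{The correspondence}
\begin{thm}\label{thm:main}
Suppose that the model is Calabi--Yau.
\begin{enumerate}
\item The numbers $\sum_i(-1)^i\dim\cH_i^{m,p,q}(\theta,\zeta)$ do not depend on $(\theta,\zeta)$.
\item The state spaces of any two regular pairs are isomorphic, preserving tridegrees.
\item Suppose that some pair is regular, with state space $\cH$. Then for every $(\theta,\zeta)$ we have $\dim\cH_0^{m,p,q}(\theta,\zeta)\ge\dim\cH^{m,p,q}$. Moreover, the following are equivalent: $(\theta,\zeta)$ is regular; $\cH_i(\theta,\zeta)=0$ for all $i>0$; $\cH(\theta,\zeta)\cong\cH$.
\end{enumerate}
\end{thm}

Both phases in \cite{CN} are weakly coupled. So Proposition~\ref{prop:weak}, part (2) and the Thom isomorphism \cite[Prop.~3.4]{CN} recover \cite[Thm.~5.1, Cor.~5.2]{CN}.

\begin{thm}\label{thm:nonCY}
For an arbitrary model, suppose that $(\kappa,\zeta)$ and $(-\kappa,\zeta)$ are regular. Then $(0,\zeta)$ is regular. Let $\cH'$ be the summand of $\cH(0,\zeta)$ supported away from $\si=0$. There is an isomorphism
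$$\cH(\kappa,\zeta)\cong\cH(-\kappa,\zeta)\oplus\cH'$$
preserving the grading by $p-q$.
\end{thm}

\begin{cor}\label{cor:grass}
Let $X_W\subset\Gr(k,N)$ be a smooth complete intersection of degrees $d_1,\dots,d_r$, with sum $d$.
\begin{enumerate}
\item If $d=N$, there is an isomorphism preserving tridegrees
$$\cH_0^{\LG}\cong H^*(X_W)(-r)\oplus\bigoplus\nolimits_{u\in J}K(-b_u-r_u).$$
In particular, $\cH^{\LG}\cong H^*(X_W)(-r)$ if and only if $\nu(k,N)=0$.
\item Suppose that $\nu(k,N)=0$, and put $\mu=\frac{|N-d|}{N}\binom Nk$. Then
$$H^*(X_W)\cong\cH^{\LG}\oplus\C^\mu\quad\text{if }d<N,\qquad\cH^{\LG}\cong H^*(X_W)\oplus\C^\mu\quad\text{if }d>N.$$
These isomorphisms preserve $p-q$, with $\C^\mu$ placed in $p-q=0$.
\end{enumerate}
\end{cor}

The proofs rest on a degeneration of the phase $0$ to the phase $\theta$. Replacing $\theta$ by a positive multiple does not change the phase. So we may assume that, for each $n$, it takes integer values on the vertices of $E$.

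\begin{lemma}\label{lem:rees}
There is a finitely generated $R[z][\Lambda]$-module $\cR$, flat over $\C[z]$ and with a compatible action of $\Pi$, such that
$$\cR/z\cR\cong M_\theta,\qquad\cR/(z-z_0)\cR\cong M_0\otimes z_0^\theta\quad(z_0\ne0).$$
In the Calabi--Yau case all these structures respect tridegrees, with $z$ of degree $0$.
\end{lemma}
\begin{proof}
If $\theta|_S=0$, take $\cR=M_0[z]$. Otherwise add the hyperplanes $E_u=\{\theta=u\}$, $u\in\Z$, to the arrangement. Every vertex still lies on one of them. So each edge either lies in some $E_u$ or joins two consecutive ones.

Let $M_{\le u}$ be $H_0$ of the half-space $\{\theta\le u\}$, with the coefficients of the phase $0$. By Lemma~\ref{lem:convex} and a passage to the limit, $M_{\le u}\to M_0$ is injective. The $M_{\le u}$ form an exhaustive filtration of $M_0$. The quotient $M_{\le u}/M_{\le u-1}$ is $H_0$ of a pair of half-spaces. It is the sum of the groups $\sH_S(V^x)$ over the vertices $x\in E_u$, modulo the boundaries of the edges descending from $E_u$ and of the edges inside $E_u$.

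The edges descending from $x$ give exactly the submodule $I_x$. Indeed, each gives $\im h_\la$ for some $\la$ with $\theta(\la)<0$. Conversely, any such $\la$ points from $x$ into a cell $c$. The tangent cone of $\overline c$ at $x$ is spanned by edges, so one of these edges, say $b$, descends. Then $\im h_\la=\im h_{xc}\subset\im h_{xb}$.

By Lemma~\ref{lem:kirwan}, dividing by $I_x$ replaces $\sH_S(V^x)$ by $\sH_S(\wt U_\theta^x)$. For an edge $b\subset E_u$, the restriction $\sH_S(V^b)\to\sH_S(\wt U^b_\theta)$ is surjective by the same lemma. It commutes with the induction maps, since $\theta$ is constant on $\overline b$. So $M_{\le u}/M_{\le u-1}=H_0(E_u;\wt\cA)$, where $\wt\cA$ is the system of the phase $\theta$. This system vanishes off the hyperplanes $E_u$. Hence
$$\bigoplus\nolimits_uM_{\le u}/M_{\le u-1}\cong M_\theta.$$

Take the Rees module $\cR=\bigoplus_uM_{\le u}z^u\subset M_0[z^{\pm1}]$, with $\pi\in\Pi$ acting by $z^{\langle\theta,\pi\rangle}\pi$. It is torsion free over $\C[z]$ and has the required fibres. It is generated by the groups $\sH_S(V^x)z^{\theta(x)}$, where $x$ runs over the finitely many vertices modulo $\Lambda$.
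\end{proof}

Put $\bH_i=\bigoplus_nH_i(\Pi;\cR\otimes\eps\zeta)$. Each summand is finitely generated over $B[z]$, as a direct summand of a Koszul homology group for $\Lambda$. Write $\cH_i[0]=\cH_i(\theta,\zeta)$, and $\cH_i[z_0]=\cH_i(0,\zeta z_0^\theta)$ for $z_0\ne0$. By \eqref{eq:group} and Lemma~\ref{lem:rees}, for each $z_0\in\C$ there are exact sequences
\begin{equation}\label{eq:uct}
0\to\bH_i/(z-z_0)\bH_i\to\cH_i[z_0]\to\ker(z-z_0\colon\bH_{i-1}\to\bH_{i-1})\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in one tridegree. Then each $\bH_i$ is a finitely generated $\C[z]$-module. By \eqref{eq:uct}, $\sum(-1)^i\dim\cH_i[z_0]$ is the alternating sum of their ranks, for every $z_0$. So $(\theta,\zeta)$ and $(0,\zeta)$ have the same Euler characteristic. The terms of the complex of coinvariants do not depend on $\zeta$, because $\zeta$ is trivial on the stabilisers of cells. This proves (1).

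Part (2) follows from (1) and Proposition~\ref{prop:vanish}.

For (3), note that the differential depends algebraically on $\zeta$. The torus $\cK$ is irreducible, so $\dim\cH_i(0,\zeta)$ takes its minimum $h_i$ on a dense open set. By \eqref{eq:uct}, for general $z_0$ we have
$$\dim\cH_i(\theta,\zeta)\ge\operatorname{rk}\bH_i=\dim\cH_i(0,\zeta z_0^\theta)\ge h_i.$$
Applied to a regular pair, this gives $h_i=0$ for $i>0$. Then $h_0=\dim\cH$ by (1), which proves the inequality. A regular pair has no higher homology, by Proposition~\ref{prop:vanish}. A pair with no higher homology has state space isomorphic to $\cH$, by (1). Such a state space is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonCY}]
We treat each $n$ separately. Apply Lemma~\ref{lem:rees} to $\theta=\pm l\kappa$, for a suitable integer $l>0$, and call the resulting modules $\bH_i^\pm$. Give $z$ the degree $\pm1/l$. Then $\Pi$ preserves degrees on $\cR$, so $\bH_i^\pm$ is a graded $B[z]$-module. By \eqref{eq:uct} and Proposition~\ref{prop:vanish}, $z$ is injective on $\bH_0^\pm$ and surjective on $\bH_i^\pm$ for $i>0$.

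For the sign $+$, degrees are bounded below. By the graded Nakayama lemma, $\bH_i^+=0$ for $i>0$, and $\bH_0^+$ is free of finite rank over $\C[z]$. Its fibres at $0$ and $1$ give $\cH(\kappa,\zeta)\cong\cH(0,\zeta)$.

For the sign $-$, consider the support of $\bH_0^-$ in $\mathfrak s/\overline\Pi\times\C$. It is stable under $(\si,z)\mapsto(t^l\si,t^{-1}z)$, and its fibres over $z=0$ and $z=1$ are finite. So it lies in the union of the axis $\si=0$ and finitely many orbits with $\si\ne0$ and $z\ne0$. These orbits are closed. Hence the part of $\bH_0^-$ supported on the axis is a direct summand. It is graded, finitely generated over $\C[z]$ and without $z$-torsion, so it is free. Its fibre at $0$ is $\cH(-\kappa,\zeta)$, and its fibre at $1$ is the summand of $\cH(0,\zeta)$ supported at $\si=0$. Every step respects $p-q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grass}]
Part (1) follows from Theorem~\ref{thm:main}(1), Theorem~\ref{thm:model} and \eqref{eq:thom}.

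In part (2) both phases are regular, so by Theorem~\ref{thm:nonCY} it remains to compute $\cH'$. For $\theta=0$, the equations \eqref{eq:vacua} for the standard basis of $\Lambda$ read
$$\si_a^N=\gamma\tau^d\qquad(1\le a\le k),$$
with a constant $\gamma\ne0$. At a nonzero solution, $\tau$ and all the $\si_a$ are nonzero, so $V^\si=0$. By Lemma~\ref{lem:loc}, $(M_0)_\si\cong R_\si$, with $\la$ acting by $e^-_\la/e^+_\la$. This isomorphism commutes with the stabiliser of $\si$ in $\mathfrak S_k$. Thus $H_*(\Lambda;M_0\otimes\eps\zeta)_\si$ is the Koszul homology of the $k$ equations.

The equations are transverse. Indeed, a tangent vector $v$ satisfies $Nv_a/\si_a=d\,\tau(v)/\tau(\si)$ for all $a$. So it is proportional to $\si$, and then zero because $d\ne N$. The Koszul homology is therefore a line, on which the stabiliser acts by the sign. Hence each orbit of nonzero solutions with distinct coordinates contributes one line to $\cH'$, with $p=q$. The other orbits contribute nothing.

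An orbit with distinct coordinates is a set $s\Omega$, where $\Omega$ is a set of $k$ distinct $N$-th roots of unity and $s^{N-d}=\gamma(\sum_{\omega\in\Omega}\omega)^d$. There are $|N-d|\binom Nk$ pairs $(s,\Omega)$, and each orbit arises from $N$ of them. So $\dim\cH'=\mu$.
\end{proof}

\begin{rmk}[the explicit isomorphism]
Assume the Calabi--Yau condition. Represent a homogeneous basis of a regular state space by classes on the loci $\wt U^x_\theta$, and lift them to $V^x$ by Lemma~\ref{lem:kirwan}. In each tridegree, \eqref{eq:uct} shows that the lifts give a basis of $\bH_0$ near $z=0$. So they give a basis of that piece of $\cH_0(0,\zeta'')$ for general $\zeta''$. Doing this for two regular pairs yields the isomorphism of Theorem~\ref{thm:main}(2).

Take $G=\C^\times$ with weights $w_j>0$ and $-d_i<0$, and $W=0$. In degree $j$, the complex of the phase $0$ computes the homology of the closed set $\{a\le j\}\subset\R/\Z$ with coefficients in a local system of rank one. The whole circle contributes only at the conifold point $\zeta=\prod w_j^{w_j}\prod(-d_i)^{-d_i}$. Each arc contributes one class, which identifies a Calabi--Yau state at one end with a Landau--Ginzburg state at the other. This is a matching of black and white dots of the kind found in \cite[\S5]{CN}.
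\end{rmk}

\begin{exa}
Let $X_W$ be a smooth quintic hypersurface in $\Gr(2,5)$. The space $Q/\tau Q$ has Poincar\'e polynomial $1+t^2$. The four twisted sectors of $\cH^{\LG}$ contribute
$$(t+t^2+t^3+t^4)(1+t^2)=t\,(1+t+2t^2+2t^3+t^4+t^5).$$
These are the even Betti numbers of the fivefold $X_W$, shifted by $r=1$.
\end{exa}

\begin{rmk}
The defect in Corollary~\ref{cor:grass}(1) reflects an obstruction which does not depend on our definition. Take $(k,N)=(2,4)$, $d_1=\dots=d_4=1$ and $W=0$. The geometric phase has Euler characteristic $6$. The Landau--Ginzburg phase is a locally trivial fibration over $\mathbb P^3$ with fibre $[\C^8/\SL_2]$. The cohomology of $\mathbb P^3$ with coefficients in a locally constant, finite-dimensional theory of the fibre has Euler characteristic divisible by $4$. So no such theory can satisfy the correspondence in this model.
\end{rmk}

\begin{thebibliography}{99}
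\bibitem{AB} M.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem{Ba} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).
\bibitem{BS} D.~Bayer, B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).
\bibitem{BCK} A.~Bertram, I.~Ciocan-Fontanine, B.~Kim, \emph{Two proofs of a conjecture of Hori and Vafa}, Duke Math. J. 126 (2005).
\bibitem{BM} L.~Borisov, A.~Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003).
\bibitem{BtD} T.~Br\"ocker, T.~tom Dieck, \emph{Representations of compact Lie groups}, Grad. Texts in Math. 98, Springer, 1985.
\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo, T.~P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.
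\bibitem{CN} A.~Chiodo, J.~Nagel, \emph{The hybrid Landau--Ginzburg models of Calabi--Yau complete intersections}, arXiv:1506.02989.
\bibitem{CR} A.~Chiodo, Y.~Ruan, \emph{LG/CY correspondence: the state space isomorphism}, Adv. Math. 227 (2011).
\bibitem{ES} G.~Ellingsrud, S.~A.~Str\o mme, \emph{On the Chow ring of a geometric quotient}, Ann. of Math. 130 (1989).
\bibitem{FJR} H.~Fan, T.~Jarvis, Y.~Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. 22 (2018).
\bibitem{GHK} R.~Goldin, T.~Holm, A.~Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. 139 (2007).
\bibitem{HHL} A.~Hanlon, J.~Hicks, O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).
\bibitem{HT} K.~Hori, D.~Tong, \emph{Aspects of non-abelian gauge dynamics in two-dimensional $\mathcal N=(2,2)$ theories}, arXiv:hep-th/0609032.
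\bibitem{Ho} V.~Hoskins, \emph{Stratifications associated to reductive group actions on affine spaces}, Q. J. Math. 65 (2014).
\bibitem{HSU} J.~Huang, M.~Satriano, J.~Usatine, \emph{A cohomological interpretation for stringy Hodge numbers}, arXiv:2602.19344.
\bibitem{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.
\bibitem{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem{PS} C.~Peskine, L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).
\bibitem{PT} D.~Pomerleano, C.~Teleman, \emph{Quantization commutes with reduction again: the quantum GIT conjecture I}, arXiv:2405.20301.
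\bibitem{Qin} Y.~Qin, \emph{On the invariance of irregular Hodge numbers under crepant birational equivalences}, arXiv:2607.12531.
\bibitem{Ro} E.~A.~R\o dland, \emph{The Pfaffian Calabi--Yau, its mirror, and their link to the Grassmannian $G(2,7)$}, Compositio Math. 122 (2000).
\bibitem{Si} G.~Sivek, \emph{On vanishing sums of distinct roots of unity}, Integers 10 (2010), 365--368.
\bibitem{Ya} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compositio Math. 140 (2004).
\end{thebibliography}

\end{document}
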